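\documentclass[english,twocolumn]{revtex4-1}
\usepackage{amsmath,amssymb}
\newcommand{\bk}{\mathbf{k}}
\newcommand{\bq}{\mathbf{q}}
\newcommand{\nsf}{n_{\rm sf}}
\begin{document}

\title{Phonon linewidth and threshold laws in the dynamic structure factor of a two-dimensional Rashba Fermi superfluid}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We analytically derive the low-energy density and spin dynamic structure factors of a two-dimensional Rashba Fermi superfluid around its topological transition, within the zero-temperature random phase approximation. The closing of the gap is not enough to broaden the long-wavelength phonon. Damping requires the sound velocity $c_s$ to exceed the velocity $v=\lambda\Delta/h_c$ of the critical quasi-particles, and the width is then $\gamma(q^2-q_*^2)$ above a threshold $q_*$ that vanishes at the transition. The coefficient $\gamma$ is fixed by the kink of the sound velocity. Damped and undamped transitions both occur, and for weak pairing they are separated by $|\mu|=\Delta$. We also obtain the $q^2$ term of the density dynamic structure factor at every frequency and Zeeman field. It has a step at $\omega=2h$ only in the topological phase, whose height we give in closed form. At large momentum, the molecular excitation is a resonance of width $2\pi m\lambda E_a/q$.
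\end{abstract}
\maketitle

\section{Introduction}

Two states of matter can share the same symmetry and order parameter and still be separated by a phase transition. A two-dimensional (2D) Fermi gas with Rashba spin-orbit coupling (SOC) is an example. A Zeeman field turns its Bardeen-Cooper-Schrieffer (BCS) superfluid into a topological superfluid \cite{Sato}, through a critical point with one gapless Majorana cone \cite{Read}. It is natural to ask how this change appears in the excitations of the bulk.

The dynamic structure factor records these excitations and is measured by Bragg scattering \cite{Vale}. Zhao, Yan, Peng and Zou computed it numerically for this system with the random phase approximation (RPA), at one interaction and SOC strength \cite{Zhao}. They found that the phonon overlaps a gapless pair-breaking continuum at the critical field and has a finite width at $q\approx k_F$. They also found that pair breaking starts below the molecular peak at $q=4k_F$. Later studies treated Raman SOC \cite{Tan} and nanowires with an induced gap \cite{Mizushima}. Earlier, He and Huang had shown that the sound velocity is nonanalytic at the transition \cite{He}. To our knowledge, neither the condition for the critical phonon to be damped nor the law for its width has been obtained.

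In this paper we derive both, together with the low-energy line shapes in the density and spin channels, for any parameters at which the critical superfluid is stable. We then give the long-wavelength density spectrum at all frequencies, and the position and width of the molecular resonance. The paper is organized in the following way. Section II sets out the model and puts the RPA in a form in which number conservation is explicit. Section III contains the results, and Sec. IV the conclusions. The longer derivations are in the Appendix.

\section{Methods}

\subsection{Model and Hamiltonian}

We use the model of Ref. \cite{Zhao} at zero temperature, with $\hbar=1$ and $\int_\bk=\int d^2k/(2\pi)^2$. Fermions of mass $m$, density $n$ and chemical potential $\mu$ feel a Rashba coupling $\lambda>0$ and a Zeeman field $h>0$. Their contact interaction is fixed by the binding energy $E_a$ through $1/U=-\int_\bk(k^2/m+E_a)^{-1}$.

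After a spin rotation about $z$, the mean-field Hamiltonian in the basis $(c_{\bk\uparrow},c_{\bk\downarrow},c^\dagger_{-\bk\downarrow},-c^\dagger_{-\bk\uparrow})$ is
\begin{equation}
H_\bk=(\xi_k+\lambda\bk\cdot\boldsymbol\sigma)\tau_z-h\sigma_z-\Delta\tau_x .
\end{equation}
Here $\xi_k=k^2/2m-\mu$, $\Delta>0$, and $\sigma_i$ and $\tau_i$ act on spin and particle-hole indices. The eigenvalues are $\pm U_k$ and $\pm D_k$, with $U_k>D_k\ge0$. Let $E_k^2=\xi_k^2+\Delta^2$ and $\eta_k^2=h^2+\lambda^2k^2$. The product $G_k=U_kD_k$ and the sum $W_k=U_k+D_k$ obey
\begin{equation}\label{GW}
\begin{split}
G_k^2&=(\eta_k^2-E_k^2)^2+4\lambda^2k^2\Delta^2,\\
W_k^2&=2(E_k^2+\eta_k^2+G_k).
\end{split}
\end{equation}
The grand potential per area is
\begin{equation}\label{Omega}
\Omega=-\frac{\Delta^2}{U}+\int_\bk\Big(\xi_k-\frac{W_k}{2}\Big),
\end{equation}
with $\partial_\Delta\Omega=0$ and $n=-\partial_\mu\Omega$.

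By Eq. \eqref{GW}, $D_k$ can vanish only at $k=0$. With $E_0=\sqrt{\mu^2+\Delta^2}$ we define
\begin{equation}
M=E_0-h,\qquad v=\lambda\Delta/E_0 .
\end{equation}
The gap at $k=0$ is $|M|$. The BCS phase has $M>0$, the topological phase has $M<0$, and $D_k\simeq vk$ at the critical field $h_c$, where $M=0$.

\subsection{Response function and random phase approximation}

The RPA is the linearized time-dependent mean-field theory \cite{Anderson}. When the cutoff is removed, $U\to0^-$ while the density bubbles stay finite. The Hartree term therefore drops out, and only the order parameter fluctuates.

We apply fields $\delta\mu,\delta h\propto e^{i(qx-zt)}$, where ${\rm Im}\,z>0$, and write the order parameter as $(\Delta+f_\Delta)e^{2i\theta}$. As usual \cite{Aitchison}, we remove the phase by $\psi\to e^{i\theta}\psi$. The perturbation of $H_\bk$ becomes $-\sum_af_aV_a$, with
\begin{equation}
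\begin{gathered}
V_\mu=\tau_z,\quad V_h=\sigma_z,\quad V_\Delta=\tau_x,\quad V_j=\frac{k_x}{m}+\lambda\sigma_x,\\
f_\mu=\delta\mu+iz\theta,\quad f_h=\delta h,\quad f_j=-iq\theta .
\end{gathered}
\end{equation}

Let $\bk_\pm=\bk\pm\bq/2$. For $l=U,D$, let $P^{\pm l}_\bk$ project on the eigenvalue $\pm l_k$. The mean-field response functions are
\begin{equation}\label{Pi}
\begin{split}
\Pi_{ab}&=\frac12\int_\bk\sum_{ll'}N^{ll'}_{ab}\Big[\frac1{\mathcal E-z}+\frac{p_ap_b}{\mathcal E+z}\Big],\\
N^{ll'}_{ab}&={\rm Re\,Tr}\big[V_aP^{l}_{\bk_+}V_bP^{-l'}_{\bk_-}\big].
\end{split}
\end{equation}
Here $\mathcal E=l_{k_+}+l'_{k_-}$, $p_j=-1$, and $p_a=1$ otherwise. We have simplified the Kubo formula with $\sigma_zH_\bk\sigma_z=H_{-\bk}$ and $H^*_{k_x,k_y}=H_{k_x,-k_y}$. The matrix $\Pi$ is symmetric, and $\Pi_{ab}$ has parity $p_ap_b$ in $q$ and in $z$ separately. Its four terms describe $DD$, $DU$, $UD$ and $UU$ pair breaking.

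Adding the interaction and the diamagnetic current gives
\begin{equation}
K_{ab}=\Pi_{ab}+\frac2U\delta_{a\Delta}\delta_{b\Delta}-\frac nm\delta_{aj}\delta_{bj}.
\end{equation}
For $a=\mu,h,j$, the sum $\sum_bK_{ab}f_b$ is the induced density $\delta n$, spin density and current $j$, respectively. The real part of the gap equation is $\sum_bK_{\Delta b}f_b=0$. Solving it for $f_\Delta$ replaces $K$ by
\begin{equation}\label{Schur}
\tilde K_{ab}=K_{ab}-K_{a\Delta}K_{\Delta b}/K_{\Delta\Delta}.
\end{equation}
The imaginary part of the gap equation is the continuity equation $\delta n=tj$, with $t=q/z$. Solving it for $\theta$ gives the full density and spin responses
\begin{align}
\chi_n&=\frac{t^2(\tilde K_{\mu\mu}\tilde K_{jj}-\tilde K_{\mu j}^2)}{\tilde K_{\mu\mu}-2t\tilde K_{\mu j}+t^2\tilde K_{jj}},\label{chin}\\
\chi_s&=\tilde K_{hh}-\frac{(\tilde K_{h\mu}-t\tilde K_{hj})^2}{\tilde K_{\mu\mu}-2t\tilde K_{\mu j}+t^2\tilde K_{jj}}.\label{chis}
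\end{align}

\subsection{Dynamic structure factor}

Our $\chi$ has the opposite sign to that of Ref. \cite{Zhao}. The dynamic structure factors per area are thus $S_{n/s}={\rm Im}\,\chi_{n/s}(q,\omega+i0)/\pi$ for $\omega>0$.

We shall express them through static quantities. Second-order perturbation theory gives $K_{ab}(0,0)=-\partial_a\partial_b\Omega$ for $a,b\in\{\mu,h,\Delta\}$. Hence
\begin{equation}
\kappa\equiv\tilde K_{\mu\mu}(0,0)=\frac{dn}{d\mu},\quad
\kappa_h\equiv\tilde K_{\mu h}(0,0)=\frac{dn}{dh}.
\end{equation}
The symbol $d$ means that $\mu$ and $h$ are independent and $\Delta$ follows the gap equation. In the same sense we define
\begin{equation}
g_\mu=\frac{dM}{d\mu},\qquad g_h=\frac{dM}{dh}.
\end{equation}
The superfluid density and sound velocity are
\begin{equation}
\nsf=-mK_{jj}(0,0),\qquad c_s^2=\frac{\nsf}{m\kappa}.
\end{equation}
All of these follow from radial integrals, through Eq. \eqref{Omega} and Eq. \eqref{nsf} below. We assume that the state is stable, that is, $\partial_\Delta^2\Omega>0$ and $\nsf>0$.

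\section{Results}

\subsection{Collective and single-particle excitation near the transition}

We let $M$, $vq$ and $\omega$ tend to zero in proportion to a small parameter $\epsilon$, with $M=0$ allowed. We put $s=\omega^2-v^2q^2$ and exclude the ray $s=4M^2$, which is the $DD$ threshold. Appendix \ref{A1} shows that
\begin{equation}\label{key}
K_{ab}(q,z)=K_{ab}(0,0)+M_aM_b\Phi+O(\epsilon^2\ln\epsilon).
\end{equation}
Here $M_a=\partial M/\partial a$ for $a=\mu,h,\Delta$, and $M_j=0$. With $Q^2=v^2q^2-z^2$,
\begin{equation}\label{Phi}
\Phi=\frac1{4\pi v^2}\Big[|M|-\frac{Q^2+4M^2}{2Q}\arctan\frac{Q}{2|M|}\Big].
\end{equation}
This function is of order $\epsilon$ and equals $-Q/16v^2$ at $h_c$. Its spectral density is
\begin{equation}\label{rho}
\rho=\frac{{\rm Im}\,\Phi}{\pi}=\frac{s-4M^2}{16\pi v^2\sqrt s}\,\Theta(s-4M^2).
\end{equation}
Up to normalization, $\Phi$ is the mass bubble known from relativistic fermion models \cite{Rosenstein}. Equation \eqref{key} says that every field couples to the critical quasi-particles through their mass $M$ alone.

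We insert Eq. \eqref{key} in Eq. \eqref{Schur} and use $d\Delta/da=-K_{a\Delta}(0,0)/K_{\Delta\Delta}(0,0)$. The amplitude fluctuation then turns $M_a$ into $g_a$. Up to $O(\epsilon^2\ln\epsilon)$,
\begin{equation}\label{Kt}
\begin{gathered}
\tilde K_{ab}=\tilde K_{ab}(0,0)+g_ag_b\Phi,\\
\tilde K_{aj}=0,\qquad \tilde K_{jj}=-\nsf/m,
\end{gathered}
\end{equation}
for $a,b\in\{\mu,h\}$. Equation \eqref{chin} becomes
\begin{equation}\label{main}
\frac{\kappa}{\chi_n}=1-\frac{\omega^2}{c_s^2q^2}-\frac{g_\mu^2}{\kappa}\Phi+O(\epsilon^2\ln\epsilon).
\end{equation}

The zero of Eq. \eqref{main} is the phonon. To leading order it lies at $\omega=c_sq$, has weight $\kappa c_sq/2$, and has $s=(c_s^2-v^2)q^2$. If $s<4M^2$, this frequency is below every pair-breaking energy for small $\epsilon$. All $K_{ab}$ are then real, and the phonon is a delta peak. In particular, \emph{for $c_s<v$ the long-wavelength phonon is undamped in the RPA even at $h_c$.}

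If $s>4M^2$, expanding Eq. \eqref{main} about its zero gives a Lorentzian of full width $\Gamma=\pi c_sq\,g_\mu^2\rho/\kappa$. So for $c_s>v$,
\begin{equation}\label{Gamma}
\Gamma(q)=\gamma\,(q^2-q_*^2)\,\Theta(q-q_*)+O(\epsilon^3\ln\epsilon),
\end{equation}
where
\begin{equation}\label{gamma}
q_*=\frac{2|M|}{\sqrt{c_s^2-v^2}},\qquad
\gamma=\frac{g_\mu^2c_s\sqrt{c_s^2-v^2}}{16\kappa v^2}.
\end{equation}
This is our main result. At $h_c$ the width is $\gamma q^2$. Away from $h_c$, damping is confined to a wedge $q>q_*$ that opens linearly and symmetrically into both phases. A similar comparison of two velocities governs the decay of lattice phonons in the Kitaev spin liquid \cite{Ye}.

The coupling $g_\mu$ can be traded for a measurable quantity. By Appendix \ref{A1}, $\kappa$ contains the term $-g_\mu^2|M|/2\pi v^2$, while $\nsf$ is continuously differentiable. On any sweep that crosses $M=0$ at a nonzero rate, $dc_s/dM$ therefore jumps by $c_sg_\mu^2/2\pi\kappa v^2$. Thus
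\begin{equation}\label{kink}
\gamma=\frac\pi8\sqrt{c_s^2-v^2}\,\Big[\frac{dc_s}{dM}\Big|_{0^+}-\frac{dc_s}{dM}\Big|_{0^-}\Big].
\end{equation}
The nonanalyticity found in Ref. \cite{He} fixes the linewidth with no free parameter.

The continuum follows by expanding Eqs. \eqref{chin} and \eqref{chis} to first order in $\Phi$. At fixed $\omega/c_sq\ne1$, and up to $O(\epsilon^2\ln\epsilon)$,
\begin{align}
S_n&=\rho\,\Big[\frac{g_\mu c_s^2q^2}{c_s^2q^2-\omega^2}\Big]^2,\label{Sn}\\
S_s&=\rho\,\Big[g_h+\frac{g_\mu\kappa_h}{\kappa}\frac{\omega^2}{c_s^2q^2-\omega^2}\Big]^2.\label{Ss}
\end{align}
For $q>0$ the $DD$ edge is linear in both phases and becomes a square root at $h_c$. For $\omega\gg c_sq$ the density signal carries a factor $(c_sq/\omega)^4$. The bracket in Eq. \eqref{Ss} instead tends to the slope of $M$ with $h$ at fixed density. This accounts for the better visibility of $DD$ excitations in the spin channel at small $q$, noted in Ref. \cite{Zhao}.

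Both signs of $c_s-v$ occur on the phase boundary. To see this, take the weak-pairing limit $h=E_0\ll m\lambda^2$ at fixed $\mu/\Delta$, where the Fermi energy is close to $m\lambda^2$. Every ratio $\mu/\Delta$ is allowed, because the gap and number equations can be solved for $E_a$ and $n$. Appendix \ref{A3} gives
\begin{equation}\label{weak}
\kappa\to\frac m\pi,\qquad c_s\to\frac{\lambda}{\sqrt2},\qquad g_\mu\to\frac{\mu}{E_0}.
\end{equation}
Since $v=\lambda\Delta/E_0$, the critical phonon is undamped for $|\mu|<\Delta$. For $|\mu|>\Delta$ it is damped, with
\begin{equation}
\gamma\to\frac{\pi}{32m}\,\frac{\mu^2}{\Delta^2}\sqrt{\frac{\mu^2-\Delta^2}{\mu^2+\Delta^2}} .
\end{equation}

These laws concern small $q$. At $h_c$ the $DD$ threshold is at most $D_0+D_q=D_q$, so a phonon with $c_s<v$ still enters the continuum if $D_q$ bends below it at larger $q$. A width seen at $q\approx k_F$ therefore does not decide between the two cases.

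\subsection{Dynamic excitation at a small momentum $q$}

Equations \eqref{Gamma}, \eqref{Sn} and \eqref{Ss} are even in $M$ at leading order. They locate the transition but do not tell the phases apart. For that purpose we keep the frequency fixed and let $q\to0$, at any $h$.

Take ${\rm Re}\,z>0$ and ${\rm Im}\,z>0$, so that the resolution is finite but arbitrarily fine. By parity, $K_{\mu j}$ and $K_{\Delta j}$ vanish at $q=0$. Appendix \ref{A2} shows that $K_{\Delta\Delta}$ and $\tilde K_{\mu\mu}$ do not. Equation \eqref{chin} then gives
\begin{equation}
\lim_{q\to0}\chi_n/q^2=K_{jj}(0,z)/z^2 .
\end{equation}
The same Appendix shows that only $DU$ and $UD$ pairs contribute, and that
\begin{equation}\label{Pijj}
\Pi_{jj}(0,z)=\lambda^2\int_\bk w_k\Big(1+\frac{4h^2}{W_k^2}\Big)\frac{W_k}{W_k^2-z^2},
\end{equation}
with
\begin{equation}\label{w}
w_k=\frac{W_k^2-4E_k^2}{4G_k}=\frac12\Big(1+\frac{\eta_k^2-E_k^2}{G_k}\Big).
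\end{equation}
In particular,
\begin{equation}\label{nsf}
\nsf=n-m\lambda^2\int_\bk\frac{w_k}{W_k}\Big(1+\frac{4h^2}{W_k^2}\Big).
\end{equation}

The spectral part of Eq. \eqref{Pijj} can be integrated. Put $x=k^2$ and
\begin{equation}
Y(x)=x\Big(1+\frac{4\Delta^2}{\omega^2-4E_k^2}\Big).
\end{equation}
Equation \eqref{GW} gives the identity
\begin{multline}
(\omega^2-W_k^2)(\omega^2-W_k^2+4G_k)\\
=(\omega^2-4E_k^2)\big[\omega^2-4h^2-4\lambda^2Y(x)\big].
\end{multline}
For $k>0$ we have $W_k^2-4G_k<4E_k^2<W_k^2$. The solutions of $W_k=\omega$ are therefore the roots $x_i>0$ of the cubic equation $4\lambda^2Y=\omega^2-4h^2$ that have $2E_k<\omega$. Differentiating the identity in $x$ at such a root gives $|dW_k/dx|=2\lambda^2w_k|Y'|/\omega$. The factor $w_k$ cancels, and
\begin{equation}\label{Sq2}
\lim_{q\to0}\frac{S_n}{q^2}=\frac1{16\pi\omega}\Big(1+\frac{4h^2}{\omega^2}\Big)\sum_i\frac1{|Y'(x_i)|}.
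\end{equation}
As a check, Eq. \eqref{nsf} shows that this continuum has first moment $(n-\nsf)q^2/2m$. The phonon has first moment $\nsf q^2/2m$, so together they exhaust the $f$-sum rule.

Equation \eqref{GW} also gives $W_k\ge2\max(E_k,\eta_k)$, with equality at $k=0$. In the BCS phase $\min_kW_k>2h$, and Eq. \eqref{Sq2} vanishes around $\omega=2h$. In the topological phase the minimum is $2h$ and is reached only at $k=0$, where $Y'=(h^2-\mu^2)/(h^2-E_0^2)$. Hence
\begin{equation}\label{step}
\lim_{\omega\downarrow2h}\lim_{q\to0}\frac{S_n}{q^2}=
\begin{cases}
0,&M>0,\\[2pt]
\dfrac1{16\pi h}\Big(1-\dfrac{\Delta^2}{h^2-\mu^2}\Big),&M<0.
\end{cases}
\end{equation}
The step marks the whole topological phase and grows continuously from zero at $h_c$. Its height contains neither $m$ nor $\lambda$ explicitly. It arises because the $k=0$ level is singly occupied only in that phase, so that its spin can be flipped.

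The use of this threshold as a marker has precedents. Ojanen and Kitagawa found that the ac Hall conductivity at fixed pairing field behaves differently there in the two phases \cite{Ojanen}. Anderson \emph{et al.} showed that the threshold of the transverse spin response locks to $2h$ in a three-dimensional pseudogap state \cite{Levin}. What Eqs. \eqref{Sq2} and \eqref{step} add is the full line shape and the step height in the density channel, with the order-parameter dynamics included.

\subsection{Dynamic excitation at a large momentum $q$}

The molecular peak is a pole of the pair propagator \cite{Combescot}. With SOC, a moving molecule is known to merge with the two-atom continuum \cite{Kurkcuoglu} and to leave a scattering resonance \cite{Shenoy}. To find its position and lifetime in the superfluid, we write $\omega=q^2/4m-2\mu-m\lambda^2+E$ and let $q\to\infty$ at fixed $E<0$. Appendix \ref{A4} gives the inverse pair propagator
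\begin{equation}\label{L}
L=\frac m{4\pi}\Big[-\ln\frac{-E}{E_a}+\frac{i\pi m\lambda}{q}\Big]+O(q^{-2}\ln q).
\end{equation}
Expanding about $E=-E_a$, we obtain the position and full width
\begin{equation}\label{mol}
\begin{split}
\omega_{\rm mol}&=\frac{q^2}{4m}-2\mu-m\lambda^2-E_a,\\
\Gamma_{\rm mol}&=\frac{2\pi m\lambda E_a}{q},
\end{split}
\end{equation}
both up to $O(q^{-2}\ln q)$.

The $DD$ threshold is at most $2D_{q/2}=q^2/4m-\lambda q+O(1)$. The ordering seen at $q=4k_F$ in Ref. \cite{Zhao} thus holds for every $\lambda>0$ once $q$ is large enough. As $q$ grows, the molecule lies deeper in the continuum and yet becomes sharper. The reason is that the two outgoing atoms have nearly parallel spins and little overlap with the singlet.

\section{Conclusions and outlook}

We have obtained analytic laws for the phonon, pair-breaking and molecular signals of a 2D Rashba Fermi superfluid. Near the topological transition, the long-wavelength phonon is damped only when $c_s>v$. Its width is then given by Eq. \eqref{Gamma} and is tied to the kink of the sound velocity by Eq. \eqref{kink}. The step in Eq. \eqref{step} identifies the topological phase from the density spectrum alone. The molecular width decreases as $1/q$.

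All results are derived within the zero-temperature RPA, which omits phonon-phonon processes and the decay of quasi-particles. These effects will add to the widths and round the step. Equation \eqref{kink} contains only low-energy observables, so we expect it to hold beyond the RPA, but we have not proved this. We have also not evaluated $c_s-v$ at the parameters of Ref. \cite{Zhao}, which requires numerical integration of Eqs. \eqref{Omega} and \eqref{nsf}. The point $c_s=v$, where the phonon sits on the $DD$ threshold, is not covered by our expansion and deserves a separate study.

\section{Appendix}

\subsection{Low-energy expansion}\label{A1}

\emph{Reduction to the cone.} Let $|\pm\rangle$ be the eigenvectors of $-\mu\tau_z-\Delta\tau_x$ with eigenvalues $\pm E_0$, chosen so that $\langle+|\tau_z|-\rangle=\Delta/E_0$. At $k=0$ the bands $\pm D$ are spanned by $|+,\uparrow\rangle$ and $|-,\downarrow\rangle$. Let $\nu_i$ be Pauli matrices in this basis.

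These bands are separated from $\pm U$ by a gap close to $2h_c$. Degenerate perturbation theory therefore converges in a disc whose radius does not depend on $M$, and we fix $k_0$ inside it. It gives
\begin{equation}\label{cone}
\begin{split}
H_\bk&\to v(k_x\nu_x+k_y\nu_y)+M\nu_z+O(k^2),\\
V_a&\to-M_a\nu_z+O(k+q),
\end{split}
\end{equation}
with remainders analytic in the momenta and parameters. We have $M_j=0$ because $\langle+,\uparrow|\sigma_x|-,\downarrow\rangle=0$. We call the leading terms of Eq. \eqref{cone} the cone, and split $\Pi_{ab}(q,z)-\Pi_{ab}(0,0)$ into three parts.

(i) The first part contains the $UU$, $DU$ and $UD$ terms, and the $DD$ term with $k>k_0$. Its denominators are bounded away from zero. In the mixed terms we shift $\bk$ so that $q$ enters only the vertex and the $U$ band, which is nondegenerate and smooth. Derivatives in $q$ and $z$ converge at large $k$. This part is thus smooth in $(q,z)$, uniformly in $M$. Parity removes the linear terms, so it is $O(\epsilon^2)$.

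(ii) The second part is the $DD$ term with $C\epsilon<k<k_0$, where the constant $C$ is large enough to exclude $k\le q$ and $\mathcal E\le2\omega$. By Eq. \eqref{cone}, the exact and cone integrands differ by $O(1)$, and the second derivatives of this difference in $(q,z)$ are $O(k^{-2})$. Its linear terms vanish on angular integration by parity. The error is therefore of order $\epsilon^2\int dk/k=O(\epsilon^2\ln\epsilon)$. The subtracted cone integrand is $O(\epsilon^2/k^3)$, so extending it to infinity costs $O(\epsilon^2)$.

(iii) The last part is the $DD$ term with $k<C\epsilon$. Rescaling $\bk,q,\omega,M$ by $\epsilon$ gives $\epsilon$ times an integral over a fixed disc, in which the remainders of Eq. \eqref{cone} are $O(\epsilon)$. For $s<4M^2$ no denominator vanishes. For $s>4M^2$ the set $\mathcal E=\omega$ is an ellipse, near which the numerator is smooth and $\nabla_\bk\mathcal E\ne0$. Using $\mathcal E$ as a coordinate there shows that the principal value and the delta term both change by $O(\epsilon)$. The error is again $O(\epsilon^2)$.

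Together these give Eq. \eqref{key}, with $\Phi$ the subtracted $\nu_z$ bubble of the cone.

\emph{The cone bubble.} Let $D_\pm^2=v^2k_\pm^2+M^2$. On the shell $\omega=D_++D_-$, the trace in Eq. \eqref{Pi} is
\begin{equation}
\frac{D_+D_-+v^2\bk_+\cdot\bk_--M^2}{2D_+D_-}=\frac{s-4M^2}{4D_+D_-}.
\end{equation}
The two-body phase space is Lorentz invariant and can be evaluated at $q=0$:
\begin{equation}
\int_\bk\frac{\delta(\omega-D_+-D_-)}{4D_+D_-}=\frac{\Theta(s-4M^2)}{8\pi v^2\sqrt s}.
\end{equation}
With the factor $1/2$ of Eq. \eqref{Pi}, this gives Eq. \eqref{rho}.

The bubble is $\int ds'\rho(s')/(s'+Q^2)$. Replacing a large cutoff $\Lambda$ on $k$ by a cutoff on $s'$ changes it by $O(q^2/\Lambda)$, which vanishes. Subtracting the value at $Q=0$ and putting $s'=u^2$, we find
\begin{equation}
\Phi=-\frac{Q^2}{8\pi v^2}\int_{2|M|}^\infty du\,\frac{u^2-4M^2}{u^2(u^2+Q^2)}.
\end{equation}
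Partial fractions give Eq. \eqref{Phi}.

\emph{The static kink.} At $q=z=0$ the cone contributes $M_aM_b$ times
\begin{equation}
\frac12\int_{k<k_0}\frac{v^2k^2}{(v^2k^2+M^2)^{3/2}}=\text{smooth}-\frac{|M|}{2\pi v^2}.
\end{equation}
Near $k=0$, the derivatives of all remaining integrands with respect to $\mu$, $h$ and $\Delta$ are $O(1/k)$, uniformly in $M$. This bound is integrable, so those terms are continuously differentiable. Equation \eqref{Schur} again turns $M_\mu$ into $g_\mu$, which gives the term $-g_\mu^2|M|/2\pi v^2$ in $\kappa$. Since $M_j=0$, $\nsf$ has no such term.

\subsection{Response at zero momentum}\label{A2}

At $q=0$ the term $k_x/m$ in $V_j$ has no interband elements, so only $\lambda\sigma_x$ remains.

Let $\mathcal C$ be complex conjugation followed by $\sigma_x\tau_y$. It satisfies $\mathcal CH_\bk\mathcal C^{-1}=-H_\bk$ and $\mathcal C^2=-1$, and it commutes with $\sigma_x$. The Kramers argument then gives $\langle\mathcal Cu|\sigma_x|u\rangle=0$ for every vector $u$. The $DD$ and $UU$ elements therefore vanish. This is a case of the selection rule of Ahn and Nagaosa \cite{Ahn}.

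With $\Sigma={\rm sgn}\,H_\bk$, Eq. \eqref{Pi} becomes
\begin{equation}
\Pi_{jj}=\lambda^2\int_\bk\frac{2W_kT_\bk}{W_k^2-z^2},\quad
T_\bk=\frac18{\rm Tr}\,[1-\Sigma\sigma_x\Sigma\sigma_x].
\end{equation}
Expand $\Sigma$ in products of Pauli matrices. Then $T_\bk$ is the sum of the squared coefficients of the terms that anticommute with $\sigma_x$. By rotational symmetry, its angular average is the mean of the values $T_x$ and $T_y$ for the vertices $\sigma_x$ and $\sigma_y$, taken at $\bk$ along $x$.

We drop the index $k$ and put $\ell=\lambda k$ and $A=W^2-4E^2$. The identity $GW\Sigma=H(W^2-G-H^2)$ holds on each eigenvector. It gives
\begin{multline}\label{Sigma}
2GW\Sigma=\xi(W^2-4\eta^2)\tau_z-\Delta(W^2-4h^2)\tau_x-hA\sigma_z\\
+\ell(A+4\Delta^2)\sigma_x\tau_z+4\ell\Delta(\xi\sigma_x\tau_x-h\sigma_y\tau_y).
\end{multline}
Equation \eqref{GW} implies
\begin{equation}
\begin{split}
A^2+16\ell^2\Delta^2&=4GA,\\
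A(W^2-4h^2)&=4\ell^2(A+4\Delta^2).
\end{split}
\end{equation}
Using these relations and $4\xi^2=W^2-A-4\Delta^2$, we obtain
\begin{align}
T_x&=\frac{h^2(A^2+16\ell^2\Delta^2)}{4G^2W^2}=\frac{4h^2}{W^2}\,w,\\
T_y&=\frac{h^2A^2+\ell^2(A+4\Delta^2)^2+16\ell^2\Delta^2\xi^2}{4G^2W^2}=w.
\end{align}
Their mean gives Eq. \eqref{Pijj}. At $h=0$, $w$ reduces to the coherence factor of Gor'kov and Rashba \cite{Gorkov}.

It remains to check the denominators. For ${\rm Im}\,z^2>0$, the imaginary part of the $(\mu,\Delta)$ block of $K(0,z)$ is a positively weighted integral of Gram matrices. It is singular only if a nonzero real combination of $\tau_z$ and $\tau_x$ commutes with $\Sigma$ at all $\bk$. The $\sigma_y\tau_y$ term of Eq. \eqref{Sigma} excludes this. A complex symmetric matrix with positive definite imaginary part is invertible and has nonzero diagonal. Hence $K_{\Delta\Delta}\ne0$ and $\tilde K_{\mu\mu}\ne0$.

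\subsection{Weak-pairing limit}\label{A3}

Eliminating $U$ with the gap equation gives, at $q=z=0$,
\begin{equation}
\begin{gathered}
K_{\mu\mu}=\frac12\int_\bk\partial_\mu^2W,\qquad K_{\mu\Delta}=\frac12\int_\bk\partial_\mu\partial_\Delta W,\\
K_{\Delta\Delta}=\frac12\int_\bk(\partial_\Delta^2-\Delta^{-1}\partial_\Delta)W.
\end{gathered}
\end{equation}
Let $h=E_0$ and $E_0/m\lambda^2\to0$. Wherever $D_k\gg E_0$, the integrands are $O(E_0^2/D_k^3)$, so only the neighborhoods of $k=0$ and $k=2m\lambda$ can contribute. The first contributes $O(E_0/\lambda^2)$, which is negligible compared with $m$.

Near $k=2m\lambda$, put $\zeta=\xi_k-\lambda k$. Then $W\simeq\xi_k+\lambda k+\sqrt{\zeta^2+\Delta^2}$ and $\int_\bk\to(m/\pi)\int d\zeta$. Therefore
\begin{equation}
\begin{split}
(K_{\mu\mu},K_{\mu\Delta},K_{\Delta\Delta})&\to\frac m{2\pi}\int d\zeta\,\frac{(\Delta^2,\zeta\Delta,-\Delta^2)}{(\zeta^2+\Delta^2)^{3/2}}\\
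&=\frac m\pi(1,0,-1).
\end{split}
\end{equation}
It follows that $\kappa\to m/\pi$, $d\Delta/d\mu\to0$ and $g_\mu\to\mu/E_0$.

The lower helicity band is filled up to $k=2m\lambda$, so $n\to m^2\lambda^2/\pi$. Inside this circle $w_k\to1$ and $W_k\to2\lambda k$, and outside it $w_k\to0$. The integrand of Eq. \eqref{nsf} is at most $1/\lambda k$ and is uniformly integrable at large $k$. Its integral thus tends to $m/2\pi$, and $\nsf\to n/2$. The state satisfies both stability conditions, and Eq. \eqref{weak} follows.

\subsection{Pair propagator at large momentum}\label{A4}

Here we use the fluctuations of $\Delta$ and $\Delta^*$ as variables, with vertices $(\tau_x\pm i\tau_y)/2$. The RPA poles are the zeros of a $2\times2$ determinant, that is, of $L=L_{11}-L_{12}L_{21}/L_{22}$, where $L_{22}(z)=L_{11}(-z)$.

At a large momentum $p$, pairing changes the energies by $O(p^{-2})$ and the normal blocks of the projectors by $O(p^{-4})$. The anomalous blocks are $O(p^{-2})$. In the discs $k_\pm<q/8$ all denominators are of order $q^2$, and outside them both momenta are at least of order $q$. Replacing $L_{11}$ by its value for two free atoms therefore costs $O(q^{-2})$. Likewise $L_{12},L_{21}=O(q^{-4}\ln q)$, while $|L_{22}|$ grows as $\ln q$. So
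\begin{equation}
L=\frac1U+\int_\bk\sum_{\alpha,\beta=\pm}\frac{(1-\alpha\beta\cos\vartheta)/4}{X+\alpha\eta_{k_+}+\beta\eta_{k_-}}+O(q^{-2}).
\end{equation}
Here $X=k^2/m+m\lambda^2-E-i0$, and $\vartheta$ is the angle between the spin fields $(\lambda(\bq/2\pm\bk),-h)$ of the two atoms. The numerator is the singlet weight of the helicity pair $\alpha\beta$.

With $b_\pm=\eta_{k_+}\pm\eta_{k_-}$, the sum equals
\begin{equation}\label{split}
\frac{X}{X^2-b_-^2}+\sin^2\frac\vartheta2\,\Big[\frac{X}{X^2-b_+^2}-\frac{X}{X^2-b_-^2}\Big].
\end{equation}
Since $|b_-|\le2\lambda k$, we have $X-|b_-|\ge-E>0$, and only the $DD$ channel is open. For $k<q/4$, we have $b_+=\lambda q$ and $b_-=2\lambda k_x$, and the angular mean of $\sin^2(\vartheta/2)$ is $2k^2/q^2$. The relative errors are $O((k^2+h^2/\lambda^2)/q^2)$, and they contribute $O(q^{-2}\ln q)$ to $L$. For $k>q/4$, Eq. \eqref{split} and its approximation both equal $1/X+O(k^{-4})$, so their difference contributes $O(q^{-2})$.

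The first term of Eq. \eqref{split} is now the mean of $[(\bk\pm m\lambda\hat{\mathbf x})^2/m-E]^{-1}$. Together with $1/U$ it gives $-(m/4\pi)\ln(-E/E_a)$.

In the second term we may drop $b_-$, put $k^2=mX$ and start the $X$ integral at zero. Each step costs at most $O(q^{-2}\ln q)$. What remains is
\begin{equation}
\frac m{4\pi}\int_0^\infty\frac{2m\lambda^2\,dX}{X^2-\lambda^2q^2-i0}=\frac m{4\pi}\,\frac{i\pi m\lambda}{q},
\end{equation}
because the principal value vanishes. This completes the derivation of Eq. \eqref{L}.

\end{document}
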